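\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\sm}{\wedge}
\newcommand{\lra}{\longrightarrow}
\newcommand{\lr}[1]{\langle #1\rangle}
\newcommand{\Et}{\widetilde{E}}
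\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\shv}{\mathbf{Shv}}
\newcommand{\sub}{\mathrm{Sub}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\PSh}{\mathrm{PSh}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\sky}{\mathrm{sky}}
\newcommand{\coind}{\mathrm{coind}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\gldim}{\mathrm{gl.dim}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title[The exact range of the sheaf model]{$G$-spectra over sparse sets of subgroups:\\ the exact range of the sheaf model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Greenlees proved that rational $G$-spectra over a clopen set of subgroups with finite Weyl groups are modelled by equivariant sheaves. We determine exactly when a sheaf model holds, for every compact Lie group $G$, every set of conjugacy classes of closed subgroups and every ring spectrum of coefficients. Over all subgroups with finite Weyl group, it holds for the sphere spectrum once a single integer is inverted, and for Morava $K$-theory at every prime. Rationally it also holds over all subgroups whose centre has a given dimension.
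\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Overview}

\subsection{Introduction}
Let $G$ be a compact Lie group, and let $\fX_G=\sub(G)/G$ be the space of conjugacy classes of closed subgroups, topologized using the Hausdorff metric. At each point $(K)$ a $G$-spectrum $Y$ has a local invariant: the geometric fixed point spectrum $\Phi^KY$, with its action of the Weyl group $WK=W_G(K)=N_G(K)/K$. The points where this is nonzero form the {\em geometric isotropy} of $Y$. The local invariants are the stalks of an equivariant sheaf, and we ask when this sheaf is the whole of the structure.

Greenlees \cite{gqwf} proves that it is, for spectra with geometric isotropy in a set $\fX\subseteq\fX_G$, under three hypotheses: the spectra are rational, $\fX$ is Zariski clopen, and the members of $\fX$ have finite Weyl groups. We replace all three by one condition, and show that it is necessary and sufficient.

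Fix a nonzero associative ring spectrum $k$. We write $\Sp^G_k\lr{\fX}$ for the category of $k$-modules in genuine $G$-spectra with geometric isotropy in $\fX$. Thus $k=\Q$ gives rational $G$-spectra, and the sphere $k=\bS$ gives $G$-spectra with nothing inverted. In Section \ref{sec:sheaves} we define the category $\shv_k$ of {\em Weyl sheaves} of $k$-modules over $\fX_G$. The stalk of a Weyl sheaf at $(K)$ is a $k$-module with an action of $WK$, its {\em support} is the set of points with nonzero stalk, and $\shv_k\lr{\fX}$ consists of the sheaves with support in $\fX$. In Section \ref{sec:functor} we construct a functor
$$\Phi:\Sp^G_k\lra\shv_k \qquad\mbox{with stalks } (\Phi Y)_K=\Phi^KY,$$
which is symmetric monoidal when $k$ is commutative.

\subsection{The criterion}
A representation $\xi$ of a compact Lie group $Q$ has an Euler class $a_\xi\in\pi_0(S^\xi\sm k)^{hQ}$, given by the inclusion $S^0\lra S^\xi$ and the unit of $k$.

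\begin{defn}
(i) The group $Q$ is {\em $k$-essential} if $a_\xi\neq0$ whenever $\xi^Q=0$.

(ii) For $\fX\subseteq\fX_G$, let $\fX^+$ be the set of classes $(L)$ such that $L$ has a normal subgroup $K$ with $(K)\in\fX$ and with $L/K$ nontrivial and $k$-essential. We say that $\fX$ is {\em $k$-sparse} if it is disjoint from the closure of $\fX^+$.
\end{defn}

For the usual coefficients this is pure group theory. The nontrivial essential groups are as follows (Proposition \ref{prop:essential}); a group is {\em $p$-toral} if its identity component is a torus and its component group is a $p$-group.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l}
$k$ & nontrivial $k$-essential groups\\ \hline
$\Q$, or $K(n)$ with $0<n<\infty$ & tori\\
$\bS[S^{-1}]$, for a set $S$ of primes & tori, and $p$-toral groups for $p\notin S$\\
an ordinary ring & elementary abelian $p$-groups for $p\notin k^\times$,\\
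& and tori if $\Z\lra k$ is injective
\end{tabular}
\end{center}

\begin{thm}\label{thm:main}
Let $G$ be a compact Lie group, $\fX$ any subset of $\fX_G$, and $k$ any nonzero ring spectrum. The following are equivalent.
\begin{enumerate}
\item[(a)] The set $\fX$ is $k$-sparse.
\item[(b)] The functor $\Phi:\Sp^G_k\lr{\fX}\lra\shv_k\lr{\fX}$ is an equivalence.
\item[(c)] There is some equivalence $\Sp^G_k\lr{\fX}\simeq\shv_k\lr{\fX}$ under which geometric isotropy corresponds to support.
\end{enumerate}
\end{thm}

We single out two consequences. Let $\fF$ be the set of all classes with finite Weyl group. The orders of these Weyl groups have a least common multiple $b(G)$, by \cite{tomDieck}.

\begin{cor}\label{cor:finite}
Let $\fX$ be any subset of $\fF$. Then $\Phi$ is an equivalence over $\fX$ if $|WK|$ is invertible in $\pi_0k$ for all $(K)\in\fX$, and also if $k=K(n)$, at any prime. If $k$ is $\bS[S^{-1}]$ or an ordinary ring, $\Phi$ is an equivalence over the whole of $\fF$ if and only if $b(G)$ is invertible in $\pi_0k$.
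\end{cor}

\begin{cor}\label{cor:centre}
Let $k$ be $\Q$ or $K(n)$, and let $\fZ_d$ consist of the classes of subgroups whose centre has dimension $d$. Then $\Phi$ is an equivalence over each $\fZ_d$. This partitions $\fX_G$ into $\rank(G)+1$ sets over which the sheaf model holds, and there is no such partition into fewer sets.
\end{cor}

Every set treated in \cite{gqwf} lies in $\fF\cap\fZ_0$.

\subsection{The algebraic model}
For an ordinary ring and finite Weyl groups, the model is the derived category of an abelian category. Let $\cA_k(\fX)$ be the category of $\cW$-equivariant sheaves of $k$-modules over $\fX$, defined as in \cite{gqwf} and recalled in Section \ref{sec:component}.

\begin{thm}\label{thm:algebraic}
Let $k$ be a nonzero ordinary ring and $\fX$ a closed subset of $\fF$. There is an equivalence
$$\Sp^G_k\lr{\fX}\simeq D(\cA_k(\fX)),$$
matching geometric isotropy with the support of homology, if and only if $\fX$ is $k$-sparse. For commutative $k$ it may be chosen to take smash products over $k$ to derived tensor products. If $|WK|\in k^\times$ for all $(K)\in\fX$, then $\fX$ is $k$-sparse and $\cA_k(\fX)$ has injective dimension at most $\rank(G)+\gldim(k)$.
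\end{thm}

The sheaf model of \cite{gqwf} is the case where $k=\Q$ and $\fX$ is Zariski clopen.

\subsection{Strategy}
The proof in \cite{gqwf} rests on idempotents of the rational Burnside ring and on formality of rings concentrated in degree $0$. Neither is available in our generality.

In Part 1 we use the orbit types of representations to present $\fX_G$, together with its Weyl groups, as the limit of a tower of finite unions of classifying spaces. This gives a definition of Weyl sheaves which allows Weyl groups of any dimension, and which later makes the construction of $\Phi$ formal.

In Part 2 we show that the essential groups control the nilpotence of Euler classes. The exponent can be bounded uniformly over all the Weyl groups in a given compact Lie group, which lets us treat infinitely many subgroups at once.

In Part 3 we study maps out of a generator concentrated at one subgroup $H$. The failure of $\Phi$ to be fully faithful on these is the limit of a tower whose maps are Euler classes. If $(H)$ is not in the closure of $\fX^+$, subgroups near $H$ contribute nothing to the tower, and a fixed Euler class annihilates the contribution of all the others. If $(H)$ is in the closure, we find a categorical property which holds for only one of spectra and sheaves.

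\subsection{Relationship to other work}
The closest result is that of \cite{gqwf}, from which we take the question and the notion of component structure. It belongs to Greenlees's programme of algebraic models for rational $G$-spectra; see \cite{prismatic, gqblocks} for the general structure and \cite{tnqcore, su3q, sp2q} for particular groups. Blocks with cotoral inclusions are not sparse, and we offer no model for them.

For finite groups, Weyl sheaves form a product of categories of spectra with group action. The resulting splitting is known rationally \cite[Appendix A]{GM}, at primes not dividing the group order (see \cite{BGS}), and $K(n)$-locally \cite[Section 4]{Glasman}. For profinite groups there is a rational sheaf model \cite{BarnesSugrue}, and our passage to the limit over finite stages resembles the method of \cite{BBB}. Ayala, Mazel-Gee and Rozenblyum \cite{AMR} stratify $G$-spectra over the poset of subgroups, with gluing described by Tate constructions. The topology of $\fX_G$ enters the integral theory in \cite{BGH}.

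For finite groups, the essential subgroups generate the derived defect base of Borel $k$-cohomology in the sense of Mathew, Naumann and Noel \cite{MNN}, and Lemma \ref{lem:nilpotence} is their nilpotence argument. Lemma \ref{lem:tower} is a case of a theorem of Emmanouil \cite{Emmanouil}.

\subsection{Conventions}
We work with $\infty$-categories \cite{HTT}, and $\map$ denotes a mapping spectrum. Ring spectra are $E_1$-rings, made equivariant by inflation, and an ordinary ring is identified with its Eilenberg--MacLane spectrum. Morava $K$-theories $K(n)$ have $0<n<\infty$. Subgroups are closed, and representations are orthogonal and finite dimensional. We often write $K\in\fX$ for $(K)\in\fX$, and $\lr{K}$ for $\lr{\{(K)\}}$. We write a universal free space $EW$ as an increasing union of compact free $W$-manifolds $E_mW$.

We use the following standard facts \cite{Bredon, LMS}.
\begin{enumerate}
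\item[(F1)] Subgroups satisfy the descending chain condition, and none is conjugate to a proper subgroup of itself. The space $\fX_G$ is compact Hausdorff.
\item[(F2)] A representation has finitely many orbit types, and every subgroup is the stabilizer of a vector in some representation.
\item[(F3)] The space $(G/H)^K$ is a finite disjoint union of $WK$-orbits.
\item[(F4)] (Montgomery--Zippin) If $K_i\to H$ in $\sub(G)$, there are $g_i\to1$ with $g_iK_ig_i^{-1}\subseteq H$ for large $i$.
\item[(F5)] Geometric fixed points detect equivalences. Let $\cP$ be the family of proper subgroups of $H$. If $\Phi^KY\simeq0$ for all $K\in\cP$, then the maps $\map^H(\Et\cP,Y)\lra Y^H\lra\Phi^HY$ are equivalences.
\end{enumerate}
By (F3), a subgroup containing a member of $\fF$ lies in $\fF$. Hence $\fF$ is closed, by (F4).

\subsection{Contents}
Sections \ref{sec:tower} and \ref{sec:sheaves} set up Weyl sheaves, and Section \ref{sec:component} compares them with the abelian model. Section \ref{sec:essential} treats essential groups. Section \ref{sec:functor} constructs $\Phi$. The implications (a)$\Rightarrow$(b) and (c)$\Rightarrow$(a) of Theorem \ref{thm:main} are proved in Sections \ref{sec:sparse} and \ref{sec:notsparse}. Section \ref{sec:examples} contains the corollaries and some examples.

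\part{Weyl sheaves over the space of subgroups}

\section{The tower of orbit types}\label{sec:tower}

\subsection{Saturated subgroups}
Choose representations $0=V_0\subseteq V_1\subseteq\cdots$ of $G$ whose union is a complete universe. For a subgroup $K$, put
$$c_nK=\{g\in G\mid gv=v\mbox{ for all }v\in V_n^K\}.$$
The operation $c_n$ preserves inclusions and commutes with conjugation, and
$$V_n^{c_nK}=V_n^K,\qquad K\subseteq c_{n+1}K\subseteq c_nK,\qquad c_nc_m=c_n\quad(m\geq n).$$
We call $H$ {\em $n$-saturated} if $c_nH=H$, and in that case we define the {\em ball}
$$U_n(H)=\{(K)\mid c_nK\mbox{ is conjugate to }H\}.$$
Once a subgroup $H$ has been fixed, $\xi_n$ denotes the orthogonal complement of $V_n^H$ in $V_n$, as a representation of $H$.

\begin{lemma}\label{lem:balls}
(i) There are finitely many classes of $n$-saturated subgroups, and every subgroup is $n$-saturated for large $n$.

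(ii) The balls $U_n(H)$ are clopen, and form a basis of neighbourhoods of $(H)$.

(iii) For large $n$, every class in $U_n(H)$ other than $(H)$ has smaller dimension than $H$.

(iv) If $H$ is $n$-saturated and $L\subseteq H$, then the conditions $L\in U_n(H)$, $c_nL=H$ and $\xi_n^L=0$ are equivalent.
\end{lemma}

\begin{proof}
(i) The group $c_nK$ is the stabilizer of any point of $V_n^{\oplus\dim V_n}$ whose coordinates span $V_n^K$. Conversely the stabilizer of a vector of $V_n$ is $n$-saturated. Now use (F2).

(ii) We claim that $K\mapsto(c_nK)$ is locally constant. By (F4) it suffices to consider a sequence $K_i\to H$ with $K_i\subseteq H$. If infinitely many $K_i$ fixed a unit vector of $\xi_n$, a limit of these vectors would be fixed by $H$. So $V_n^{K_i}=V_n^H$, and $c_nK_i=c_nH$, for large $i$. The balls are therefore clopen. By (i), those around $(H)$ decrease to $\{(H)\}$, so they form a basis by compactness.

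(iii) Each class in $U_n(H)$ has a representative inside $H$, and only finitely many subgroups of $H$ have the same dimension as $H$.

(iv) We have $c_nL\subseteq H$, so the first two conditions agree by (F1). The last two both say that $V_n^L=V_n^H$.
\end{proof}

\subsection{Representatives}\label{subsec:reps}
We choose a representative of each conjugacy class by induction on $n$, starting with $G$. For a class which is $(n+1)$-saturated but not $n$-saturated, choose $K$ so that $c_nK$ is one of the representatives already chosen. Then $c_nK$ is a representative for every representative $K$ and every $n$.

Thus if $K\in U_n(H)$ and both groups are representatives, we have $c_nK=H$. Hence $K\subseteq H$ and $N_G(K)\subseteq N_G(H)$, and there is a homomorphism
$$WK\lra WH,\qquad v\longmapsto\bar v.$$
These homomorphisms are transitive. (Compare the semicontinuity of normalizers in \cite{gqblocks}.) For a spectrum $M$ with $WK$-action we write
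$$C_K^HM=F(WH_+,M)^{hWK}$$
for its coinduction along this homomorphism.

\subsection{Orbit categories}
Let $\cO$ be the topological orbit category of $G$, and $\cO_n$ the full subcategory of orbits with $n$-saturated stabilizers. If $H$ is $n$-saturated then $(G/H)^K=(G/H)^{c_nK}$. So $G/K\mapsto G/c_nK$ defines a functor $c_n:\cO\lra\cO_n$, left adjoint to the inclusion. Let $B_n$ be the maximal subgroupoid of $\cO_n^{op}$. We obtain a tower of spaces
$$\cdots\stackrel{c}\lra B_2\stackrel{c}\lra B_1\stackrel{c}\lra B_0=*,\qquad B_n\simeq\coprod_{(H)\ n\text{-saturated}}BWH,$$
whose maps are induced by the homomorphisms above. Each subgroup $K$ gives compatible maps $BWK\lra B_n$, which are inclusions of components for large $n$.

\section{Weyl sheaves}\label{sec:sheaves}

\subsection{The category}
Restriction $c^*:\Fun(B_n,\Sp)\lra\Fun(B_{n+1},\Sp)$ has a right adjoint $c_*$.

\begin{defn}
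The category $\shv$ of {\em Weyl sheaves} is the limit of the categories $\Fun(B_n,\Sp)$ along the functors $c_*$. We write $\shv_k$ for the category of $k$-modules in $\shv$.
\end{defn}

So a Weyl sheaf $\cF$ assigns to each ball $U_n(H)$ a spectrum $\cF_n(H)$ with $WH$-action, to be regarded as its sections there. The patching condition is
\begin{equation}\label{eq:patch}
\cF_n(H)\simeq\cF_{n+1}(H)\times\prod_KC_K^H\cF_{n+1}(K),
\end{equation}
where $K$ runs through the finitely many other $(n+1)$-saturated classes in $U_n(H)$. With the groups omitted, this is the usual description of a sheaf on a Stone space by its values on clopen sets. Any two choices of the $V_n$ are mutually cofinal, so they give the same category.

By \cite[Section 5.5.3]{HTT}, $\shv$ is also the colimit, in presentable categories, of the $\Fun(B_n,\Sp)$ along the symmetric monoidal functors $c^*$. It is therefore presentably symmetric monoidal, and $\cF\mapsto\cF_n$ has a symmetric monoidal left adjoint $p_n^*$.

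\subsection{Stalks and skyscrapers}
The rest of this section applies equally to $\shv$ and $\shv_k$. By the description as a colimit, restriction along the maps $BWK\lra B_n$ defines a symmetric monoidal {\em stalk} functor $\cF\mapsto\cF_K$, with values in $\Fun(BWK,\Sp)$. It has a right adjoint $\sky_K$. The object $(\sky_KM)_n$ has value $C_K^HM$ at $H=c_nK$, and vanishes on the other components of $B_n$.

For large $n$ this is just $M$ extended by zero. It follows that
\begin{equation}\label{eq:skymaps}
\begin{aligned}
\map(\cF,\sky_KM)&\simeq\lim_n\map^{WK}(\cF_n(K),M),\\
\map(\sky_KM,\cF)&\simeq\lim_n\map^{WK}(M,\cF_n(K)).
\end{aligned}
\end{equation}
The two limits use, respectively, the projection onto and the inclusion of the first factor in \eqref{eq:patch}. The first formula shows that
$$\cF_K\simeq\colim_n\cF_n(K).$$
In particular $\sky_KM$ has stalk $M$ at $K$ and zero elsewhere. Since $c_*$ preserves products, products of sheaves are formed levelwise, and so
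\begin{equation}\label{eq:product}
\Big(\prod_K\sky_KM_K\Big)_H\simeq\colim_n\prod_{K\in U_n(H)}C_K^HM_K.
\end{equation}

\begin{lemma}\label{lem:sheaves}
(i) If $U_n(H)$ is disjoint from the support of $\cF$ then $\cF_n(H)\simeq0$. Hence stalks detect equivalences, and $\sky_H:\Fun(BWH,\Sp)\lra\shv\lr{H}$ is an equivalence.

(ii) If $(H)$ is not in the closure of the support of $\cF$, then $\map(\sky_HM,\cF)\simeq0$.

(iii) If the support of $\cF$ is discrete, then $\cF\simeq\bigoplus_H\sky_H\cF_H$.

(iv) The skyscrapers at points of $\fX$ generate $\shv\lr{\fX}$ as a localizing subcategory.
\end{lemma}

\begin{proof}
For (i), take a counterexample $(n,H)$ with $H$ minimal. For $m\geq n$, all factors but the first in the decomposition \eqref{eq:patch} of $\cF_m(H)$ vanish by minimality. Hence $\cF_n(H)\simeq\cF_H\simeq0$, a contradiction. Part (ii) follows from (i) and \eqref{eq:skymaps}.

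Now suppose that $U_n(H)$ meets the support only in $(H)$. By (i) and \eqref{eq:patch}, $\cF_m(H)\simeq\cF_H$ for $m\geq n$. So \eqref{eq:skymaps} provides a map $\sky_H\cF_H\lra\cF$ which is an equivalence at $H$. Adding these maps proves (iii). A class of least dimension in the support is isolated in it, by Lemma \ref{lem:balls}(iii). So each nonzero object of $\shv\lr{\fX}$ receives a nonzero map from a skyscraper at a point of $\fX$, which proves (iv).
\end{proof}

\section{Component structures and the abelian model}\label{sec:component}

In this section $k$ is an ordinary ring and $\fX$ is a closed subset of $\fF$. The results are needed only for Theorem \ref{thm:algebraic}.

\subsection{Equivariant sheaves}
The homomorphisms of Subsection \ref{subsec:reps} form a component structure $\cW$ on $\fX$ in the sense of \cite{gqwf}. An object of $\cA_k(\fX)$ is a sheaf $Y$ of $k$-modules on $\fX$, with a linear action of $WK$ on each stalk $Y_K$, subject to the following continuity condition. If $s_w$ $(w\in WH)$ are sections near $H$ with $s_w(H)=w\,s_1(H)$, then for all $K$ close enough to $H$,
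\begin{equation}\label{eq:equivariance}
s_{\bar vw}(K)=v\,s_w(K)\qquad(v\in WK,\ w\in WH).
\end{equation}
Kernels and colimits are formed on underlying sheaves.

If the ball $U_n(H)$ meets $\fX$ then $WH$ is finite. In that case, let $Y_n(H)$ be the module of families $(s_w)_{w\in WH}$ of sections over $\fX\cap U_n(H)$ which satisfy \eqref{eq:equivariance} at every point. The group $WH$ acts by right translation of the index. For the other balls put $Y_n(H)=0$. Evaluation $s\mapsto s_1(H)$ gives an isomorphism
\begin{equation}\label{eq:abstalk}
\colim_nY_n(H)\cong Y_H.
\end{equation}
Indeed, it is surjective by the continuity condition, and if $s_1(H)=0$ then all the $s_w$ vanish at $H$, and hence near $H$. The functor $Y\mapsto Y_n(H)$ is corepresented by the constant sheaf $k[WH]$ on $\fX\cap U_n(H)$. These sheaves generate, so $\cA_k(\fX)$ is a Grothendieck category.

The stalk functor at $K$ has the ordinary skyscraper as its right adjoint. Given $k[WK]$-modules $M_K$ for $K\in\fX$, let $P(M)$ be the product of their skyscrapers in $\cA_k(\fX)$. By corepresentability,
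\begin{equation}\label{eq:abproduct}
P(M)_n(H)=\prod_{K\in\fX\cap U_n(H)}\Hom_{k[WK]}(k[WH],M_K).
\end{equation}

\subsection{The comparison}

\begin{prop}\label{prop:derived}
There is an equivalence $R:D(\cA_k(\fX))\lra\shv_k\lr{\fX}$ commuting with stalks. If $k$ is commutative it preserves tensor products.
\end{prop}

\begin{proof}
A complex $Y$ gives local systems $Y_n$ of complexes on the spaces $B_n$, and restriction of families gives maps $c^*Y_n\lra Y_{n+1}$. Put $RY=\colim_np_n^*Y_n$. By \eqref{eq:abstalk}, $RY$ has the same stalks as $Y$. So $R$ descends to a colimit-preserving functor on the derived category. For commutative $k$, pointwise multiplication of families gives $RY\otimes_k RY'\lra R(Y\otimes_k Y')$, which is an equivalence on stalks when those of $Y$ are K-flat.

Suppose the $M_K$ are K-injective complexes. Then $P(M)$ is K-injective, and the factors in \eqref{eq:abproduct} compute $C_K^HM_K$. By \eqref{eq:product}, the natural map $RP(M)\lra\prod_K\sky_KM_K$ is an equivalence. Hence for any complex $X$ the map
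$$\map(X,P(M))\lra\map(RX,RP(M))$$
is an equivalence, both sides being $\prod_K\map_{k[WK]}(X_K,M_K)$.

Next suppose that $Y_K$ is acyclic whenever $\dim K<d$. Let $M_K$ be a K-injective resolution of $Y_K$, chosen to be zero when $\dim K<d$. By Lemma \ref{lem:balls}(iii) and \eqref{eq:abproduct}, the cone of $Y\lra P(M)$ has acyclic stalks whenever $\dim K\leq d$. So every complex is built from the complexes $P(M)$ in finitely many steps, and $R$ is fully faithful. Its image contains the skyscrapers, so it is an equivalence by Lemma \ref{lem:sheaves}(iv).
\end{proof}

\subsection{Injective dimension}

\begin{lemma}\label{lem:injdim}
If $|WK|\in k^\times$ for all $K\in\fX$, then $\cA_k(\fX)$ has injective dimension at most $\rank(G)+\gldim(k)$.
\end{lemma}

\begin{proof}
The functor $P$ preserves injectives, and it is now exact by \eqref{eq:abstalk} and \eqref{eq:abproduct}. Since $k[WK]$ has the same global dimension as $k$, each $P(M)$ has injective dimension at most $\gldim(k)$.

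If $Y$ is supported in a closed set $C$ and $M_K=Y_K$, then $Y\lra P(M)$ is a monomorphism whose cokernel is supported on the non-isolated points of $C$. The Cantor--Bendixson height of every point of $\fX_G$ is at most $r=\rank(G)$ \cite{prismatic}. So every $Y$ has a resolution $0\to Y\to P^0\to\cdots\to P^r\to0$ by sheaves of the form $P(M)$.
\end{proof}

\part{Euler classes}

\section{Essential groups}\label{sec:essential}

\subsection{Nilpotence}
Let $W$ be a compact Lie group and $\underline{k}=F(EW_+,k)$. For $Q\subseteq W$ we have
$$\Phi^Q\underline{k}\simeq\colim_{\xi^Q=0}(S^\xi\sm k)^{hQ}.$$
This is a ring spectrum, and its unit is the common image of the classes $a_\xi$. So $Q$ is $k$-essential if and only if $\Phi^Q\underline{k}\not\simeq0$. The trivial group is essential since $k\neq0$.

We say that a spectrum with $W$-action has {\em length at most $N$} if it is a retract of one with an $N$-step filtration whose quotients are coinduced, that is, of the form $F(W_+,T)$. Finite sums and coinduction to a larger group preserve this condition.

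\begin{lemma}\label{lem:nilpotence}
There is a number $N$, depending only on $W$ and $k$, such that the following hold in $\Fun(BW,\Sp)$ for every $k$-module $M$ with $W$-action.

(i) If $\xi^Q\neq0$ for every essential $Q\subseteq W$, then $M\lra S^{N\xi}\sm M$ is null.

(ii) If $W$ has no nontrivial essential subgroup, then $M$ has length at most $N$.
\end{lemma}

\begin{proof}
Let $\cE$ be the family generated by the essential subgroups. By (F5), $E\cE_+\sm\underline{k}\simeq\underline{k}$. The unit of $\underline{k}$ therefore lifts to $X_+\sm\underline{k}$ for some finite subcomplex $X$ of $E\cE$. The composite $M\lra X_+\sm k\sm M\lra X_+\sm M$ is then a section of $X_+\sm M\lra M$. Choose $N$ so that all the cells $W/Q\times D^j$ of $X$ have $j<N$.

In case (i), the sphere $S(N\xi)^Q$ is $(N-2)$-connected for each $Q\in\cE$, so there is a $W$-map $X\lra S(N\xi)$. Hence $X_+\lra S^0\lra S^{N\xi}$ is null, and the claim follows. In case (ii) the complex $X$ is free. Its skeleta filter $X_+\sm M$ by induced spectra, and $W_+\sm T\simeq F(W_+,\Sigma^{\dim W}T)$.
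\end{proof}

\subsection{Uniformity}

\begin{lemma}\label{lem:uniform}
For a compact Lie group $H$, the groups $W_H(K)$ with $K\subseteq H$ fall into finitely many isomorphism classes. Hence one number $N$ serves for all of them in Lemma \ref{lem:nilpotence}.
\end{lemma}

\begin{proof}
The finiteness theorem of tom Dieck \cite{tomDieck} states that $|\pi_0W_H(K)|$ is bounded independently of $K$. It remains to recall why there are only finitely many compact Lie groups $W$ of bounded dimension with boundedly many components. There are finitely many choices for the identity component $W_e$ and for $\pi_0W$. The group $\mathrm{Out}(W_e)$ has finite index in the product of some $GL_a(\Z)$ with a finite group, so by the Jordan--Zassenhaus theorem there are finitely many outer actions up to conjugacy. The extensions with a given outer action, if any exist, are parametrized by the finite group $H^2(\pi_0W;Z(W_e))$.
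\end{proof}

\subsection{Particular coefficients}
The following facts are used only in applying Theorem \ref{thm:main}. The arguments are standard; compare \cite{Quillen, MNN}.

\begin{prop}\label{prop:essential}
Let $Q$ be a nontrivial compact Lie group.

(i) If $Q$ is $k$-essential, it is a torus or is $p$-toral for a prime $p$ not invertible in $\pi_0k$.

(ii) For $k=\bS[S^{-1}]$ the converse holds.

(iii) For an ordinary ring $k$, the group $Q$ is essential if and only if either it is a torus and $\Z\lra k$ is injective, or it is an elementary abelian $p$-group and $p\notin k^\times$.

(iv) The group $Q$ is $K(n)$-essential if and only if it is a torus.
\end{prop}

\begin{proof}
Note that if there is a ring map $k\lra k'$, then $k'$-essential groups are $k$-essential.

(i) Let $T$ be a maximal torus, and $S_p$ the preimage in $N_Q(T)$ of a Sylow $p$-subgroup of $W_Q(T)$. Then $\chi(Q/T)=|W_Q(T)|$, and $\chi(Q/S_p)$ is prime to $p$. Consider $T$ and the $S_p$ for the non-invertible primes $p$ dividing $|W_Q(T)|$. Some integer combination $t$ of the corresponding orbits in the Burnside ring has underlying degree invertible in $\pi_0k$. If $Q$ is not as stated, these subgroups are all proper, so each fixes a nonzero vector in a single representation $\xi$ with $\xi^Q=0$. The class of an orbit $Q/J$ factors as $S^0\lra Q/J_+\lra S^0$, so the composite of $t$ with $S^0\lra S^\xi$ is null. As $t\sm k$ is an equivalence in $\Fun(BQ,\Sp)$, we get $a_\xi=0$.

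(iii) We need only consider complex representations, for which $a_\xi$ is the top Chern class. Suppose $Q$ has a complex irreducible representation $V$ of dimension at least $2$, and let $\xi$ consist of the traceless endomorphisms of $V$, so that $\xi^Q=0$. Sending a line to the traceless part of its orthogonal projection gives a $Q$-map $\mathbb{P}(V)\lra\xi\setminus0$. Since $H^*(BQ;\Z)\lra H^*_Q(\mathbb{P}(V);\Z)$ is injective, $a_\xi=0$. So essential groups are abelian. If $\alpha$ is a character of prime order $p$ and $\beta$ is a character with $\beta^p\neq1$, then $\alpha\oplus\beta^p$ has zero Euler class. So essential groups are tori or elementary abelian.

For a torus the Euler classes with $\xi^Q=0$ are nonzero integer polynomials, and they include all positive multiples of a generator. This gives the stated condition. For an elementary abelian $p$-group they are nonzero polynomials over $\F_p$, so they remain nonzero over $k/p$ if $p\notin k^\times$. If $p\in k^\times$ we use (i).

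(ii) Tori are essential because $k$ maps to $\Q$. Suppose $Q$ is $p$-toral with $p\notin S$, and $\xi^Q=0$. An increasing union of finite $p$-subgroups is dense in $Q$, so $\xi^P=0$ for a finite $p$-subgroup $P$. By the Segal conjecture \cite{Carlsson}, $F(EP_+,\bS_p^\wedge)$ is the $p$-completed $P$-equivariant sphere. Hence $\pi_0(S^\xi\sm\bS_p^\wedge)^{hP}=\pi_0^P(S^\xi)\otimes\Z_p$. The degree on $P$-fixed points takes $a_\xi$ to $1\in\Z_p$, so $a_\xi\neq0$.

(iv) It is shown in \cite[Section 6.4]{BGH} that $\Phi^Q\underline{K(n)}$ is nonzero exactly when $Q$ is a torus.
\end{proof}

\part{Sheaf models of $G$-spectra}

\section{The comparison functor}\label{sec:functor}

\subsection{Construction}
We use the universal property of $G$-spectra \cite[Appendix C]{GepnerMeier}. A symmetric monoidal left adjoint from based $G$-spaces to a presentably symmetric monoidal category extends uniquely over $\Sigma^\infty$, provided it takes representation spheres to invertible objects.

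\begin{prop}
There is a symmetric monoidal left adjoint $\Phi:\Sp^G\lra\shv$ with $(\Phi Y)_K\simeq\Phi^KY$ as spectra with $WK$-action.
\end{prop}

\begin{proof}
The category of $G$-spaces is the category $\PSh(\cO)$ of presheaves of spaces. Since $\cO=\bigcup_n\cO_n$, restriction identifies it with $\lim_n\PSh(\cO_n)$. As $c_n$ is left adjoint to the inclusion of $\cO_n$, the left adjoint of restriction is $c_n^*$, which preserves products. So $\PSh(\cO)$ is the colimit of the $\PSh(\cO_n)$ along the functors $c^*$, as a presentably symmetric monoidal category.

Restricting a presheaf to $B_n$ and applying $\Sigma^\infty_+$ gives symmetric monoidal left adjoints $\PSh(\cO_n)\lra\Fun(B_n,\Sp)$ which commute with $c^*$. Their colimit is a functor from $G$-spaces to $\shv$, which we extend to based $G$-spaces. The image of a based $G$-space $X$ has stalks $\Sigma^\infty X^K$.

Since $V_n^K=V_n^{c_nK}$, the sphere $S^{V_n}$ comes from $\PSh(\cO_n)$. Its image is $p_n^*$ of the invertible object $H\mapsto S^{V_n^H}$. Every representation sphere is a smash factor of some $S^{V_n}$, so the universal property gives $\Phi$. Its uniqueness clause identifies the stalks.
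\end{proof}

Passing to $k$-modules gives $\Phi:\Sp^G_k\lra\shv_k$. It commutes with the free and forgetful functors, takes geometric isotropy to support, and is symmetric monoidal if $k$ is commutative. It detects equivalences by (F5).

\subsection{Generators}\label{subsec:generators}
Fix a subgroup $H$. With $\xi_n$ as in Section \ref{sec:tower}, we have $\colim_nS^{\xi_n}=\Et\cP$ by Lemma \ref{lem:balls}. Put
$$A_n=G_+\sm_HS^{\xi_n},\qquad Z_H=\colim_nA_n=G_+\sm_H\Et\cP.$$
The $A_n$ are finite $G$-spectra, and $A_0=G/H_+$. The geometric isotropy of $Z_H$ is $\{(H)\}$, and $\Phi^HZ_H=WH_+$. The next lemma is well known; compare \cite[II.9]{LMS} and \cite{AMR}.

\begin{lemma}\label{lem:generators}
(i) The objects $k\sm Z_H$ with $H\in\fX$ generate $\Sp^G_k\lr{\fX}$ as a localizing subcategory.

(ii) The functor $\Phi^H$ is an equivalence from $\Sp_k^G\lr{H}$ to $k$-modules with $WH$-action, and $k\sm Z_H$ is a compact generator of $\Sp^G_k\lr{H}$.
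\end{lemma}

\begin{proof}
If $Y\not\simeq0$, choose $H$ minimal in its geometric isotropy. Then $\map(Z_H,Y)\simeq\Phi^HY\not\simeq0$ by (F5), which proves (i). For $Y\in\Sp^G_k\lr{H}$, the same equivalence says that $\Phi^H$ is fully faithful on maps from $k\sm Z_H$ to $Y$. Since $\Phi^H$ preserves colimits and takes $k\sm Z_H$ to the compact generator $k\sm WH_+$, part (ii) follows.
\end{proof}

\subsection{The defect}
For a $G$-spectrum $Y$, let $\tau(Y)$ be the cofibre of
$$Y^G=\map(S^0,Y)\lra\map(\Phi S^0,\Phi Y)=(\Phi Y)_0(G).$$
This is an exact functor of $Y$. If $A$ is a finite $G$-spectrum with dual $DA$, then since $\Phi$ is symmetric monoidal there is a natural cofibre sequence
\begin{equation}\label{eq:defect}
\map(A,Y)\lra\map(\Phi A,\Phi Y)\lra\tau(DA\sm Y).
\end{equation}
The functor $\tau$ need not preserve infinite sums, which is why we need the uniform bound in the following lemma.

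\begin{lemma}\label{lem:defect}
Let $Y=\bigvee_\alpha Y_\alpha$ with $Y_\alpha\in\Sp^G\lr{K_\alpha}$. If there is an $N$ such that every $\Phi^{K_\alpha}Y_\alpha$ has length at most $N$, then $\tau(Y)\simeq0$.
\end{lemma}

\begin{proof}
By exactness and Lemma \ref{lem:generators}(ii) for the sphere, we may assume that each $\Phi^{K_\alpha}Y_\alpha$ is coinduced from a spectrum $T_\alpha$.

Suppose first that there is only one summand. Then $Y\simeq D(G/K_+)\sm Y'$, where $Y'\in\Sp^G\lr{K}$ has $\Phi^KY'=T$ with trivial action. We have $\Phi Y'=\sky_KT$. So for $A=G/K_+$ and $Y'$, the first map in \eqref{eq:defect} is $(Y')^K\lra\Phi^KY'$. It is an equivalence by (F5), and $\tau(Y)\simeq0$.

In general, since $(-)^G$ and $\Phi$ preserve sums, it suffices to show that the sum of the sheaves $\Phi Y_\alpha$ is formed levelwise. This will follow if $c_*$ preserves the sum of the objects $(\Phi Y_\alpha)_n$ for every $n\geq 1$. Each of these has the form $x_*T_\alpha$ for a point $x:*\lra B_n$. As $B_n$ has finitely many components, we may assume that $x$ is independent of $\alpha$. Now both $x_*$ and $c_*x_*=(cx)_*$ preserve sums, because the homotopy fibres of $x$ and $cx$ are empty or compact Lie groups, and hence finite complexes.
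\end{proof}

\section{Sparse sets}\label{sec:sparse}

\subsection{Maps out of a generator}
Call an object of $\Sp^G_k\lr{\fX}$ {\em split} if it has the form $\bigvee_{K\in\fX}Y_K$ with $Y_K\in\Sp^G_k\lr{K}$.

\begin{prop}\label{prop:key}
Suppose that $(H)$ is not in the closure of $\fX^+$, and that $Y\in\Sp^G_k\lr{\fX}$ is split. Then $\map(Z_H,Y)\lra\map(\Phi Z_H,\Phi Y)$ is an equivalence.
\end{prop}

\begin{proof}
By \eqref{eq:defect} the cofibre is $\lim_n\tau(DA_n\sm Y)$. It suffices to find, for each $n$, an $m>n$ such that $\tau(DA_m\sm Y)\lra\tau(DA_n\sm Y)$ is null.

Choose a ball $U_{n_0}(H)$ disjoint from $\fX^+$, and put $\xi=\xi_{n_0}$. By Lemma \ref{lem:balls}(iv),
\begin{equation}\label{eq:fixed}
\xi^L\neq0\quad\mbox{for all }L\subseteq H\mbox{ with }L\in\fX^+.
\end{equation}
Take $N$ as in Lemma \ref{lem:uniform}. Choose $m>n$ so that the complement of $\xi_n$ in $\xi_m$ contains a copy of $N\xi$.

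Consider a summand $Y_K$, and put $M=\Phi^KY_K$. The finitely many $WK$-orbits in $(G/H)^K$ correspond to the $H$-conjugacy classes of subgroups $J\subseteq H$ which are $G$-conjugate to $K$. Conjugation identifies the stabilizer of a point of such an orbit with $W_H(J)$. The space $A_n^K$ is a wedge of Thom spaces over these orbits, so
\begin{equation}\label{eq:summands}
\Phi^K(DA_n\sm Y_K)\simeq F(A_n^K,M)\simeq\bigoplus_J\coind_{W_H(J)}^{WK}\big(S^{-\xi_n^J}\sm M\big).
\end{equation}
The map from stage $m$ to stage $n$ respects this decomposition, and on the $J$th summand it factors through the coinduction of the Euler map of $N\xi^J$.

If $Q=L/J$ is a nontrivial essential subgroup of $W_H(J)$, then $L\in\fX^+$, and so $(\xi^J)^Q\neq0$ by \eqref{eq:fixed}. There are therefore two possibilities.
\begin{itemize}
\item If $\xi^J\neq0$, then every essential subgroup of $W_H(J)$ fixes a nonzero vector of $\xi^J$. The map is null on the $J$th summand, by Lemma \ref{lem:nilpotence}(i).
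\item If $\xi^J=0$, then $W_H(J)$ has no nontrivial essential subgroup. The $J$th summand has length at most $N$, by Lemma \ref{lem:nilpotence}(ii).
\end{itemize}
By Lemma \ref{lem:generators}(ii) for the sphere, the map of $G$-spectra $DA_m\sm Y_K\lra DA_n\sm Y_K$ thus factors through an object $Y'_K\in\Sp^G\lr{K}$ with $\Phi^KY'_K$ of length at most $N$. Neither $m$ nor $N$ depends on $K$. So $DA_m\sm Y\lra DA_n\sm Y$ factors through $\bigvee_KY'_K$, on which $\tau$ vanishes by Lemma \ref{lem:defect}.
\end{proof}

\subsection{Assembly}

\begin{prop}\label{prop:sufficient}
If $\fX$ is $k$-sparse, then $\Phi:\Sp^G_k\lr{\fX}\lra\shv_k\lr{\fX}$ is an equivalence.
\end{prop}

\begin{proof}
Consider, for $X,Y\in\Sp^G_k\lr{\fX}$, the map
\begin{equation}\label{eq:ff}
\map_k(X,Y)\lra\map_k(\Phi X,\Phi Y).
\end{equation}
If $Y$ is split, it is an equivalence for $X=k\sm Z_H$ by Proposition \ref{prop:key}, and hence for all $X$ by Lemma \ref{lem:generators}(i).

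Suppose that the geometric isotropy of $X$ is discrete. By Lemmas \ref{lem:sheaves}(iii) and \ref{lem:generators}(ii) there is an equivalence $\Phi X\simeq\Phi Y$ with $Y$ split. It lifts to a map $X\lra Y$, which is an equivalence by (F5). So $X$ is split.

Now let $Y$ be arbitrary, and let $\mcD_d$ be the family of subgroups of dimension at most $d$. The objects $(E\mcD_d)_+\sm Y$ form a finite filtration of $Y$. The geometric isotropy of the $d$th quotient consists of $d$-dimensional members of $\fX$, and it is discrete by Lemma \ref{lem:balls}(iii). The quotients are therefore split, and \eqref{eq:ff} is an equivalence for all $X$ and $Y$.

Finally, $\Phi$ preserves colimits and its image contains the skyscrapers at points of $\fX$. It is essentially surjective by Lemma \ref{lem:sheaves}(iv).
\end{proof}

\section{Sets that are not sparse}\label{sec:notsparse}

\subsection{The context}
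Suppose that $\Theta:\Sp^G_k\lr{\fX}\lra\shv_k\lr{\fX}$ is an equivalence taking geometric isotropy to support, and that some $H\in\fX$ lies in the closure of $\fX^+$. We will reach a contradiction.

Every ball around $H$ meets $\fX^+$. So for all large $i$ there are subgroups
$$K_i\trianglelefteq L_i\subseteq H\quad\mbox{with}\quad K_i\in\fX,\quad\xi_i^{L_i}=0,\quad Q_i=L_i/K_i\mbox{ nontrivial and essential}.$$
No $K_i$ is conjugate to $H$. The sheaf $\Theta(k\sm Z_H)$ is a skyscraper at $H$, so Lemma \ref{lem:sheaves}(ii) gives the following statement.
\begin{enumerate}
\item[$(*)$] If $Y\in\Sp^G_k\lr{\fX}$ and $(H)$ is not in the closure of the geometric isotropy of $Y$, then $\map(Z_H,Y)\simeq0$.
\end{enumerate}
There are two cases, according to whether the classes $(K_i)$ accumulate at $(H)$. For the first we need a fact about towers.

\begin{lemma}\label{lem:tower}
Let $T_0\leftarrow T_1\leftarrow\cdots$ be a tower of abelian groups with $\lim_nT_n=0$ and $\lim^1_n\bigoplus_{\N}T_n=0$. Then $T_n\lra T_0$ is zero for some $n$.
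\end{lemma}

\begin{proof}
Otherwise choose $x_n\in T_n$ with nonzero image in $T_0$, and let $y_n\in\bigoplus_\N T_n$ be $x_n$ placed in the $n$th coordinate. Write $f$ for the maps of the tower. There are elements $z_n\in\bigoplus_\N T_n$ with $z_n-f(z_{n+1})=y_n$. Since $\lim_nT_n=0$, these equations have only one solution in the $l$th coordinate: the image of $x_l$ for $n\leq l$, and zero for $n>l$. So every coordinate of $z_0$ is nonzero, which is impossible.
\end{proof}

\subsection{Subgroups staying away from $H$}
Suppose that $(H)$ is not in the closure of the set of classes $(K_i)$.

We first pass to $H$-spectra. Let $Y$ be a $k$-module $H$-spectrum whose geometric isotropy consists of $H$-conjugates of the $K_i$. Induction takes the generators of Lemma \ref{lem:generators}(i) for $H$ to those for $G$, and by the Wirthm\"uller isomorphism coinduction differs from induction by a representation sphere. So $(*)$ applies to $F_H(G_+,Y)$, and $\map^H(Z_H,Y)\simeq0$. By Lemma \ref{lem:generators}(ii) for the group $H$, the restriction of $Z_H$ has $\Et\cP$ as a retract. Hence
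\begin{equation}\label{eq:vanish}
\lim_n\map^H(S^{\xi_n},Y)\simeq0.
\end{equation}

Put $W_i=W_H(K_i)$, and let $Y_{i,m}\in\Sp^H_k\lr{K_i}$ have geometric fixed points $F((E_mW_i)_+,k)$. These have finite length. So Lemma \ref{lem:defect}, for the group $H$, provides $H$-maps $u_{i,m}:S^0\lra Y_{i,m}$ which induce the unit on geometric $K_i$-fixed points. Take
$$Y=\bigvee_{i,m,l}S^{\xi_l}\sm Y_{i,m},\qquad T_n=[S^{\xi_n},Y]^H.$$
Apply \eqref{eq:vanish} to $Y$ and to $\bigvee_\N Y$. The Milnor sequence shows that Lemma \ref{lem:tower} applies, so $T_n\lra T_0$ is zero for some $n$.

In particular $S^{\xi_n}\sm u_{i,m}$ restricts to zero on $S^0$, for all $i$ and $m$. Fix $i\geq n$, put $\eta=\xi_n^{K_i}$, and take geometric $K_i$-fixed points. We find that the class $a_\eta$ in $W_i$-equivariant Borel $k$-cohomology vanishes on every $E_mW_i$. The telescope of these spaces is a model of $EW_i$, and it is the union of two pieces, each equivalent to a disjoint union of spaces $E_mW_i$. The class $a_\eta$ vanishes on both pieces, so $a_{2\eta}=a_\eta^2=0$. But $\eta^{Q_i}=\xi_n^{L_i}=0$ and $Q_i$ is essential. This is a contradiction.

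\subsection{Subgroups converging to $H$}
In the remaining case we may pass to a subsequence, so that the classes $(K_i)$ are distinct, converge to $(H)$ and lie in one ball around $H$. For spectra $T_i$, write $\prod'_iT_i$ for the cofibre of $\bigoplus_iT_i\lra\prod_iT_i$. We calculate, in each category, the maps from the generator at $H$ to a sum of objects concentrated at the $K_i$.

Let $Y_i\in\Sp^G_k\lr{K_i}$. Since $A_n$ is finite, there is a cofibre sequence of towers
$$\map\Big(A_n,\bigvee_iY_i\Big)\lra\prod_i\map(A_n,Y_i)\lra{\prod_i}'\,\map(A_n,Y_i).$$
The middle tower has limit $\prod_i\map(Z_H,Y_i)$, which is zero by $(*)$. For a fixed large $n$, almost all $K_i$ lie in $U_n(H)$. For these, Lemma \ref{lem:balls}(iv) gives $\xi_n^J=0$ for every conjugate $J\subseteq H$ of $K_i$. So $A_n^{K_i}=A_0^{K_i}$, and $DA_n\sm Y_i\simeq DA_0\sm Y_i$. The right hand tower is therefore constant, and we get a natural equivalence
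\begin{equation}\label{eq:gluetop}
\Sigma\,\map\Big(Z_H,\bigvee_iY_i\Big)\simeq{\prod_i}'\,Y_i^H.
\end{equation}

Now let $M_i$ be a $k$-module with $WK_i$-action. By \eqref{eq:product}, the cofibre of
$$\bigoplus_i\sky_{K_i}M_i\lra\prod_i\sky_{K_i}M_i$$
is the skyscraper at $H$ with stalk $\prod'_iC_{K_i}^HM_i$. The mapping spectrum from a skyscraper at $H$ to the product is zero, so we get a natural equivalence
\begin{equation}\label{eq:glueshv}
\Sigma\,\map_k\Big(\sky_H(k\sm WH_+),\bigoplus_i\sky_{K_i}M_i\Big)\simeq{\prod_i}'\,C_{K_i}^HM_i.
\end{equation}

The fixed points in \eqref{eq:gluetop} preserve colimits, while the homotopy fixed points in \eqref{eq:glueshv} do not. We express this in terms which $\Theta$ must respect. In either category, call an object $Z$ concentrated at $H$ {\em continuous} if, for all sequences $Y_{i,0}\to Y_{i,1}\to\cdots$ of objects concentrated at $K_i$, the map
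$$\colim_{f\in\N^\N}\map_k\Big(Z,\bigoplus_iY_{i,f(i)}\Big)\lra\map_k\Big(Z,\bigoplus_i\colim_mY_{i,m}\Big)$$
is an equivalence. Here $\N^\N$ has the pointwise order, which is directed. The continuous objects form a thick subcategory, and $\Theta$ preserves them.

For abelian groups we have $\colim_f\prod_iT_{i,f(i)}\cong\prod_i\colim_mT_{i,m}$, and similarly for sums. So \eqref{eq:gluetop} shows that $k\sm Z_H$ is continuous. Its image under $\Theta$ is a compact generator of $\shv_k\lr{H}$. Hence all compact objects of $\shv_k\lr{H}$ are continuous, including $\sky_H(k\sm WH_+)$.

Apply this to the skyscrapers on $(E_mWK_i)_+\sm k$, whose colimit over $m$ is the skyscraper on $k$ with trivial action. By \eqref{eq:glueshv}, for almost all $i$ the unit of
$$C_{K_i}^Hk=F(WH_+,k)^{hWK_i}$$
lifts to $C_{K_i}^H(X_+\sm k)$, where $X=E_mWK_i$ for some $m$. Fix such an $i$. Since $L_i\subseteq H$, the group $Q_i$ fixes the identity element of $WH$. Restricting to that point, we see that the unit of $k^{hQ_i}$ lifts to $(X_+\sm k)^{hQ_i}$.

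As $Q_i\neq1$, it has a representation $\eta\neq0$ with $\eta^{Q_i}=0$. Since $X$ is a compact free $Q_i$-manifold, there is a $Q_i$-map $X\lra S(l\eta)$ for large $l$. Then $X_+\lra S^0\lra S^{l\eta}$ is null, so $a_{l\eta}=0$. This again contradicts the fact that $Q_i$ is essential.

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:sufficient} shows that (a) implies (b). Since $\Phi$ takes geometric isotropy to support, (b) implies (c). We have just shown that (c) implies (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:algebraic}]
The first two statements follow from Theorem \ref{thm:main} and Proposition \ref{prop:derived}. If the orders of the Weyl groups are invertible, then $\fX^+$ is empty by Proposition \ref{prop:essential}(i), and the bound is Lemma \ref{lem:injdim}.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Finite Weyl groups}

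\begin{proof}[Proof of Corollary \ref{cor:finite}]
Under either hypothesis of the first statement, Proposition \ref{prop:essential} shows that no $WK$ with $K\in\fX$ has a nontrivial essential subgroup. So $\fX^+=\emptyset$. For the converse, suppose that a non-invertible prime $p$ divides $|WK|$ for some $K\in\fF$. Choose $L$ with $L/K$ of order $p$. This quotient is essential by Proposition \ref{prop:essential}(ii) and (iii), so $L\in\fF\cap\fF^+$.
\end{proof}

For instance $b(O(2))=2$ and $b(SO(3))=6$. Thus $O(2)$-spectra with geometric isotropy in the dihedral block are Weyl sheaves of spectra as soon as $2$ is inverted.

\subsection{Infinite Weyl groups}

\begin{proof}[Proof of Corollary \ref{cor:centre}]
The essential groups are the tori. We use gothic letters for Lie algebras, so that $\dim Z(H)=\dim\mathfrak{h}^H$. Suppose that $L/K$ is a nontrivial torus. Being connected, it acts trivially on the identity component of $Z(K)$, so $\mathfrak{k}^L=\mathfrak{k}^K$. Hence $\dim Z(L)=\dim Z(K)+\dim L/K$, and every member of $\fZ_d^+$ has centre of dimension greater than $d$.

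Now let $H\in\fZ_d$, and take $n$ so large that $H$ is $n$-saturated and $V_n$ contains a copy of $\mathfrak{g}$. If $c_nL=H$ then $\mathfrak{l}^L\subseteq\mathfrak{h}^L=\mathfrak{h}^H$, so $\dim Z(L)\leq d$. Thus $U_n(H)$ is disjoint from $\fZ_d^+$, and $\fZ_d$ is sparse.

The possible values of $d$ are $0,\ldots,r=\rank(G)$. No two members of a flag of subtori $1=T^0\subset T^1\subset\cdots\subset T^r$ can lie in the same sparse set, so $r+1$ sets are needed.
\end{proof}

The set $\fZ_0$ contains all finite subgroups and all semisimple subgroups, whatever their Weyl groups. It also contains every Zariski closed subset of $\fF$, since a group with infinite centre maps onto a circle, and the kernel is a cotoral subgroup with infinite Weyl group.

\subsection{The closure is needed}

\begin{example}
Take $k=\Q$ and $G=O(2)\times SO(2)$, and let $\fX$ consist of $G$ and the groups $D_{2m}\times C_m$ for $m\geq1$. This set is closed, and no member is cotoral in another. However, the groups $D_{2m}\times SO(2)$ lie in $\fX^+$ and converge to $G$. So the sheaf model fails over $\fX$, although it holds over every finite subset and over $\fX\setminus\{G\}$.
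\end{example}

\begin{example}
Take $k=\Z$ and $G=O(2)$, and let $\fX$ consist of $G$ and the $D_{2m}$ with $m$ odd. All the Weyl groups are finite, and no member is normal in another. The groups $D_{4m}$ lie in $\fX^+$ and converge to $G$, so again the sheaf model fails.
\end{example}

\subsection{Dependence on the coefficients}

\begin{example}
Let $\fX=\{1,G\}$. For $G=C_{p^2}$ this set is $\Z$-sparse, since $\fX^+=\{C_p\}$, but it is not $\bS$-sparse. So the sheaf model can hold when the orders of the Weyl groups are not invertible, and its validity is not determined by $\pi_0k$. For $G=SO(2)$ the same set is $\F_p$-sparse for every prime $p$, but it is not $\Q$-sparse.
\end{example}

\end{document}
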